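# A Short Proof of the Normal Structure Theorem for Twisted Chevalley Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, uniform proof of the theorem of Garge and Makadiya that classifies the subgroups of a twisted Chevalley group over a commutative ring normalized by the elementary subgroup. In types ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$ we prove the theorem exactly as they state it. In type ${}^3D_4$ their statement is false for some rings. We determine these rings, prove the statement for all others, and prove a corrected classification that holds without exception. Their commutator formulas and their theorem on normalizers are obtained along the way.

## 1. Introduction

This paper reproves the three main theorems of D. H. Makadiya's thesis [9], which come from joint work with S. M. Garge [7, 8]. We first fix notation, and then state each theorem together with its background.

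### 1.1. Basic Definitions

Let $\Phi$ be of type $A_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ or $E_6$, and let $\rho$ be a diagram automorphism of order $m\in\{2,3\}$. Let $R$ be a commutative ring with an automorphism $\theta$ such that $\theta^m=1$. **Throughout, $1/2\in R$, and also $1/3\in R$ if $m=3$.** Write
$$\bar t=\theta(t),\qquad K=\{t\in R\mid\bar t=t\},\qquad \operatorname{tr}t=\sum_{i=0}^{m-1}\theta^i(t).$$

Let $G_\pi(\Phi,R)$ be a Chevalley group with $\rho$-stable weight lattice. The *twisted Chevalley group* $G(R)$ is its group of fixed points under $\sigma=\rho\theta$. The *elementary subgroup* $E=E(R)$ is generated by the root elements of Section 2.1. In [9] these groups are called $G_{\pi,\sigma}(\Phi,R)$ and $E'_{\pi,\sigma}(\Phi,R)$. We write $G_{\rm ad}(R)$ and $E_{\rm ad}(R)$ for the groups of adjoint type, and $\operatorname{Ad}:G(R)\to G_{\rm ad}(R)$ for the natural map.

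Call an ideal $J$ *invariant* if $\theta(J)=J$, and *admissible* if $\operatorname{tr}(J)\subset J$. Invariant ideals are admissible. For $m=2$ the two notions agree, since $\bar t=\operatorname{tr}t-t$.

For admissible $J$, let $E(J)$ be generated by the root elements with parameter in $J$, and let $E(R,J)$ be its normal closure in $E$. For invariant $J$, let $G(R,J)$ be the preimage of the centre of $G(R/J)$.

### 1.2. Commutator Formulas

For Chevalley groups, the normality of the elementary subgroup is due to A. A. Suslin [15] and G. Taddei [19], and the relative formulas to L. N. Vaserstein [20]. K. Suzuki [18] proved normality for the twisted groups with $m=2$.

**Theorem 1.1 (Main Theorem 1).** *For every invariant ideal $J$,*
$$E(R,J)=[E,E(J)]=[E,G(R,J)]=[G(R),E(R,J)].$$

### 1.3. Classification of Normal Subgroups

For Chevalley groups the classification is due to E. Abe and K. Suzuki [3], Vaserstein [20] and Abe [2]. Suzuki [16] treated twisted groups over local rings, and [7, 9] treat general rings.

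**Theorem 1.2 (Main Theorem 2).** *Let $H$ be a subgroup of $G(R)$.*

*(a) Suppose that every admissible ideal of $R$ is invariant, as is always the case in types ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$. Then $H$ is normalized by $E$ if and only if there is a unique invariant ideal $J$ with*
$$E(R,J)\subset H\subset G(R,J).$$

*(b) If $R$ has an admissible ideal that is not invariant, the conclusion of (a) fails for some $H$.*

*(c) For every $R$, the subgroup $H$ is normalized by $E$ if and only if there is a unique admissible ideal $J$ with*
$$[H,E]\subset E(R,J)\subset H.$$

**Remark.** In [7, 9] the conclusion of (a) is asserted for ${}^3D_4$ over all rings containing $1/6$. This cannot be proved. In $\mathbb Q[x,y]/(x,y)^2$ with $\theta(x)=y$ and $\theta(y)=-x-y$, the ideal $(x)$ is admissible and not invariant, so (b) applies. The faulty step is Case (E4) of [9, Lemma 5.5.5]. E. I. Bunina and Makadiya [5, Introduction] have already noted that the classification fails for triality, and that the trace governs the automorphisms in that type. We know of no earlier statement of (c).

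The proof in [7, 9] relies on Suzuki's theorems on normality and on the centre [17, 18]. It extracts root elements from $U$ and from $UTU^-$ by separate calculations for ${}^2A_3$, ${}^2A_4$, ${}^3D_4$ and higher rank. Shorter proofs exist in related settings. R. Preusser [10] gave explicit ones for classical groups. A. Stepanov [14] gave a uniform one for Chevalley groups, which A. Stavrova and Stepanov [11] extended to isotropic reductive groups. Their theorem covers $G$ when $R/K$ is Galois, but otherwise $G$ need not be reductive over $K$.

Our argument is closest to [14]. It has two steps.

1. If $H$ is noncentral modulo a maximal ideal, simplicity over the residue field supplies an element of $H$ with a *prescribed* residue. Two or three commutators then give a root element that is nontrivial modulo that ideal.
2. Over a finitely generated ring only a nilpotent ideal remains. It is removed by linear algebra and a Nakayama-type induction.

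The first commutator in step 1 is Stepanov's [14, §5]. Prescribing the residue lets us dispense with the generic element, with extraction from arbitrary parabolic subgroups and from the big cell, and with centralizers of root subgroups. One short lemma on gradings (Lemma 2.2) does the extraction in both steps. We quote only the basic structure of Chevalley groups and the simplicity theorems over fields. Normality of $E$ and the description of the centre are proved here.

### 1.4. Normalizers in a Larger Group

**Theorem 1.3 (Main Theorem 3).** *Let $m=2$, and suppose that $R$ contains a unit $\iota$ with $\bar\iota=-\iota$. Let $S\supset R$ be a ring to which $\theta$ extends as an involution. Then the normalizers of $G(R)$ and of $E(R)$ in $G(S)$ both equal*
$$\{g\in G(S)\mid\operatorname{Ad}g\in G_{\rm ad}(R)\}.$$
*For groups of adjoint type this is $G(R)$.*

**Remark.** The additional hypothesis $1/3\in R$, made in [9] for ${}^2A_{2n}$, is not needed.

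### 1.5. Outline of the Paper

Section 2 collects preliminaries. Section 3 attaches an ideal to each subgroup normalized by $E$, and Section 4 proves normality. Section 5 deduces Theorems 1.1 and 1.2 from two propositions, which are proved in Sections 6 and 7. Section 8 contains the arguments special to ${}^3D_4$. Section 9 proves Theorem 1.3.

## 2. Preliminaries

We write ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. We use the following standard facts on split groups (see [6, 13]).

- The adjoint group acts on $G_\pi(\Phi,-)$, and $\operatorname{Ad}g$ acts as conjugation by $g$.
- The adjoint group is a closed subgroup of $GL(\mathfrak g)$, where $\mathfrak g$ is its Lie algebra.
- The big cell is an open subscheme, and its factorization is unique.

For an invariant ideal $J$, put
$$C(J)=\ker\big(G(R)\to G_{\rm ad}(R/J)\big).$$
Computing with matrices on $\mathfrak g$ gives $[C(J),C(J')]\subset C(JJ')$.

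### 2.1. Root Elements

Let $\Sigma$ be the set of averages of the $\rho$-orbits in $\Phi$. For ${}^2A_{2n-1}$, ${}^2A_{2n}$, ${}^2D_n$, ${}^2E_6$, ${}^3D_4$ it is a root system of type $C_n$, $BC_n$, $B_{n-1}$, $F_4$, $G_2$ respectively. Its rank is at least $2$, and its Weyl group $W$ is the centralizer of $\rho$ in $W(\Phi)$. The longest element of $W$ acts on $\Sigma$ as $-1$.

In $BC_n$ we call $\pm2\varepsilon_i$ *long*, $\pm\varepsilon_i\pm\varepsilon_j$ *short*, and $\pm\varepsilon_i$ *ultrashort*. A root is *ordinary* if it is short or if $\Sigma$ is reduced.

Fix a Chevalley basis $\{e_\alpha\}$ adapted to $\rho$ [1, Proposition 3.1], and write $\bar\alpha=\rho(\alpha)$. For each $c\in\Sigma$ choose a root $\alpha\in\Phi$ *over* $c$, that is, with average $c$. Define $x_c(t)$ for $t\in R_c$ as follows.

| $c$ | $x_c(t)$ | $R_c$ |
|---|---|---|
| long | $x_\alpha(t)$ | $K$ if $\Sigma$ is reduced; $\{t\mid \bar t=-t\}$ in $BC_n$ |
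| short | $\prod_{i=0}^{m-1}x_{\rho^i\alpha}(\theta^it)$ | $R$ |
| ultrashort | $x_\alpha(t)\,x_{\bar\alpha}(\bar t)\,x_{\alpha+\bar\alpha}(N_{\bar\alpha,\alpha}\,t\bar t/2)$ | $R$ |

For ${}^3D_4$ we choose the roots over the six short roots in a single $W$-orbit. This is possible because the stabilizer of a short root $c$ is generated by the reflection in a $\rho$-fixed root orthogonal to $c$, and this reflection fixes $\alpha$.

The map $x_c$ is additive, except that for ultrashort $c$ it is additive only modulo $x_{2c}(R_{2c})$. In all cases $x_c(\lambda t)x_c(\lambda't)=x_c((\lambda+\lambda')t)$ for $\lambda,\lambda'\in K$. The element $x_{[\alpha]}(t,u)$ of [9] is $x_c(t)x_{2c}((u-\bar u)/2)$, so our groups $E$ and $E(J)$ agree with those of [9]. Averaging over $\theta$ shows that $R_c\to(R/J)_c$ is onto for invariant $J$.

Let $U$ and $U^-$ be the $\sigma$-fixed parts of the two standard maximal unipotent subgroups, and let $T$ be the $\sigma$-fixed part of the standard torus of the adjoint group. The following facts are standard [1; 13, §11].

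**(S1)** Each element of $U(R)$ is uniquely a product $\prod_{c>0}x_c(t_c)$ in a suitable fixed order. An element of $T(R)$ acts on each $x_c(t)$ by multiplying $t$ by its value on $\alpha$.

**(S2)** Each $w\in W$ has a representative in $E$ that conjugates $x_c(t)$ to $x_{wc}(\eta\,\theta^it)$, where $\eta$ is a unit and $i$ depends on $c$. For ordinary $a$, the reflection in $a$ is represented by $w_a=x_a(1)x_{-a}(-1)x_a(1)$. This is the product of the $w_\alpha(1)$ over the roots $\alpha$ over $a$, and for it $\eta=\pm1$. In type ${}^3D_4$ our choices give $i=0$.

### 2.2. Chevalley Commutator Formulas

If $a$ is not a negative multiple of $b$, then $\kappa(t,r)=[x_a(t),x_b(r)]$ is a product of elements $x_{ia+jb}(\cdot)$ with $i,j\ge1$. Their parameters lie in every invariant ideal containing $t$ or $r$. We need the parameter $\beta(t,r)$ of the factor $x_{a+b}$ for the following nonproportional pairs.

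| | $\Sigma$ | $a$ | $b$ | $a+b$ | $\pm\beta(t,r)$ |
|---|---|---|---|---|---|
| (R1) | reduced | short | short | long | $\operatorname{tr}(tr)$ |
| (R2) | any | long | short | short | $tr$ |
| (R3) | reduced | long | long | long | $tr$ |
| (R4) | $G_2$ | short | short | short | $t\times r:=\bar t\,\bar{\bar r}+\bar{\bar t}\,\bar r$ |
| (R5) | $BC_n$ | short | short | long | $tr-\bar t\bar r$ |
| (R6) | $BC_n$ | ultrashort | ultrashort | short | $tr$ |
| (R7) | $BC_n$ | short | ultrashort | ultrashort | $tr$ |

For $m=2$, either of $t,r$ may have to be replaced by its conjugate, depending on the choices above.

These are instances of the Chevalley commutator formula in $\Phi$; for $m=2$ they are listed in [1]. For ${}^3D_4$, let $\alpha,\alpha'$ be the chosen roots over $a,b$. In (R1) and (R2) the chosen root over $a+b$ is $\alpha+\alpha'$. In (R4) it is $w_a\alpha'=\bar\alpha+\overline{\overline{\alpha'}}=\bar{\bar\alpha}+\overline{\alpha'}$. The two structure constants $\pm1$ that occur here are equal, because their sum is a nonzero structure constant of the Lie algebra $\mathfrak g^\rho(\mathbb C)$ of type $G_2$.

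With one exception, any further factors belong to $2a+b$ or $a+2b$, have total degree $3$ in $(t,r)$, and commute with $x_{a+b}$ and with each other. Therefore
$$\kappa(t,r)\,\kappa(-t,-r)=x_{a+b}\big(2\beta(t,r)\big).\tag{2.1}$$
The exception is (R2) in $G_2$. There, with $\mathrm N(r)=r\bar r\bar{\bar r}$ and some $\nu\in\mathbb Z$,
$$\kappa(t,r)=x_{a+b}(\pm tr)\,x_{a+2b}(\pm t\bar r\bar{\bar r})\,x_{a+3b}(\pm t\,\mathrm N(r))\,x_{2a+3b}(\nu t^2\,\mathrm N(r)).\tag{2.2}$$

### 2.3. Groups over Fields and Semilocal Rings

For a maximal ideal $\mathfrak p$ of $R$, put
$$\mathfrak m=\mathfrak p\cap K,\qquad A=R_{\mathfrak m},\qquad \mathfrak P=\bigcap_i\theta^i\mathfrak p,\qquad k=R/\mathfrak P.$$
The ring $R$ is integral over $K$, and the primes over $\mathfrak m$ are the $\theta^i\mathfrak p$. So $A$ is semilocal and $A/\operatorname{rad}A=k$. Every maximal ideal of $K$ arises as such an $\mathfrak m$. We write $\equiv$ for congruence modulo $\operatorname{rad}A$.

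**Lemma 2.1.** *(a) Every nontrivial subgroup of $G_{\rm ad}(k)$ normalized by $E_{\rm ad}(k)$ contains $E_{\rm ad}(k)$.*

*(b) If $g\in G_{\rm ad}(A)$ reduces into $T(k)$, then $g\in vT(A)U(A)$ for some $v\in U^-(A)$ with $v\equiv1$.*

*(c) $G_{\rm ad}(A)=E_{\rm ad}(A)T(A)$.*

*Proof.* There are three possibilities for $k$.

- If $\theta\mathfrak p\neq\mathfrak p$, then $k\cong(R/\mathfrak p)^m$, and the first projection identifies $G_{\rm ad}(k)$ with $G_{\rm ad}(\Phi,R/\mathfrak p)$.
- If $k$ is a field on which $\theta\neq1$, then $G_{\rm ad}(k)$ is one of Steinberg's twisted groups.
- If $k$ is a field on which $\theta=1$, then $G_{\rm ad}(k)$ is the group of points of $G_{\rm ad}(\Phi,-)^\rho$. This group is connected, split and reductive by [4, Theorem 1.1], since $\operatorname{char}k\ne2$ and $\rho$ permutes a basis of the character lattice. It is the adjoint group whose roots are the indivisible roots of $\Sigma$.

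In each case we have an adjoint Chevalley or Steinberg group of rank at least $2$ over a field of characteristic other than $2$, with its standard subgroups $U^\pm$ and $T$. Such a group has a Bruhat decomposition, and its elementary subgroup is simple [13, Theorems 4, 5, 33, 34]. In particular $G_{\rm ad}(k)=E_{\rm ad}(k)T(k)$.

An element centralizing $E_{\rm ad}(k)$ normalizes $U(k)$ and $U^-(k)$. By the Bruhat decomposition it lies in $T(k)$, and so it is trivial. Hence a subgroup as in (a) meets $E_{\rm ad}(k)$ nontrivially, and simplicity gives (a).

In (b), $g$ lies in the big cell because the cell is open and contains the reduction of $g$. By uniqueness its three factors are $\sigma$-fixed and $v\equiv1$. Part (c) follows from (b), since $E_{\rm ad}(A)\to E_{\rm ad}(k)$ is onto. ∎

### 2.4. The Adjoint Module

Write $\mathfrak g(R)=\mathfrak g_0\oplus\bigoplus_{c\in\Sigma}\mathfrak g_c$. Here $\mathfrak g_0$ is the Lie algebra of the split torus, and $\mathfrak g_c$ is spanned by the $e_\alpha$ with $\alpha$ over $c$.

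**Lemma 2.2.** *Let $a$ be an ordinary root, and let $M\subset\mathfrak g(R)$ be an additive subgroup stable under $x_a(K)$ and $x_{-a}(K)$. Grade $\mathfrak g(R)$ by giving $\mathfrak g_c$ the degree $\langle c,a^\vee\rangle$. Then $M$ contains the homogeneous components of its elements.*

*In particular, if $M$ is stable under $E$, then $M=\bigoplus_{c\in\Sigma\cup\{0\}}(M\cap\mathfrak g_c)$.*

*Proof.* Let $\mathcal O$ be the ring of operators preserving $M$. Put $e_\pm=\sum e_{\pm\alpha}$, summed over the pairwise orthogonal roots $\alpha$ over $a$.

All degrees lie in $[-m,m]$. So $x_a(\lambda)$, for $\lambda\in K$, acts as a polynomial $P(\lambda)=1+\lambda\operatorname{ad}e_++\cdots$ of degree at most $m$. Put $P_1(\lambda)=P(\lambda)-P(-\lambda)$. Then
$$P_1(\lambda)=2\lambda\operatorname{ad}e_+\quad(m=2),\qquad 8P_1(\lambda)-P_1(2\lambda)=12\lambda\operatorname{ad}e_+\quad(m=3).$$
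Thus $K\operatorname{ad}e_+\subset\mathcal O$, and likewise for $e_-$.

Hence $K\partial\subset\mathcal O$, where $\partial=\operatorname{ad}[e_+,e_-]$ acts in degree $j$ as multiplication by $j$. Also $\omega=\operatorname{Ad}w_a^2\in\mathcal O$ acts in degree $j$ as $(-1)^j$. For $j\neq0$, the projection onto degree $j$ is
$$\frac{1+(-1)^j\omega}{2}\cdot\frac{\partial}{j}\cdot\prod_i\frac{\partial-i}{j-i},$$
where $i$ runs over the integers in $[-m,m]$ with $i\ne j$ and $i-j$ even. All the denominators are units of $K$, so this projection lies in $\mathcal O$. The projection onto degree $0$ is obtained by subtraction.

The last assertion holds because the short roots span the space of $\Sigma$. ∎

## 3. The Level of a Subgroup

**Lemma 3.1.** *Let $H,H'\subset G(R)$ be subgroups normalized by $E$.*

*(a) There is an admissible ideal $\ell(H)$, the* level *of $H$, such that for all $c\in\Sigma$ and $t\in R_c$ we have $x_c(t)\in H$ if and only if $t\in\ell(H)$.*

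*(b) $\ell(H)\,\ell(H')\subset\ell([H,H'])$.*

*Proof.* Let $J_c$, $J'_c$, $J''_c$ be the sets of $t$ for which $x_c(t)$ lies in $H$, $H'$, $[H,H']$ respectively. Whenever (2.1) holds, it gives
$$2\beta(J_a,J'_b)\subset J''_{a+b},\qquad 2\beta(J'_a,J_b)\subset J''_{a+b}.\tag{3.1}$$
Taking $H'=E$, we see that $J_{a+b}$ contains $\beta(J_a,R_b)$ and $\beta(R_a,J_b)$.

**Case A. $\Sigma=BC_n$.** Conjugation by $w_{\varepsilon_1-\varepsilon_2}$ interchanges the two roots over $\varepsilon_1+\varepsilon_2$. The same argument applies to every short root $a$, so $J_a$ is $\theta$-stable.

Let $c$ be ultrashort with $(a,c)>0$. By (R7) and (R6), $tR\subset J_c$ for $t\in J_a$, and $tR\subset J_a$ for $t\in J_c$. So all these sets equal one invariant ideal $J$. For long $c$, (R5) and (R2) give $J_c=J\cap R_c$. This proves (a), and (R6) gives (b).

**Case B. $\Sigma$ is reduced.** By (S2), $J_c$ is the same group $I$ for all long $c$. For short $c$ the groups $J_c$ coincide if $m=3$, and coincide up to $\theta$ if $m=2$. Define $I'$ and $I''$ similarly. By (R1), $\operatorname{tr}(J_cR)\subset I$ for short $c$.

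We first check that (3.1) also holds for (R2) in $G_2$. Let $t\in I$ and $r\in J'_b$. The elements $\mathrm N(r)$ and $t\,\mathrm N(r)$ are traces of multiples of $r$, so they lie in $I'$. By (R3), the last two factors of (2.2) lie in $[H,H']$. Hence so does the product $\kappa'(t,r)$ of the first two, and $\kappa'(t,r)\kappa'(t,-r)^{-1}=x_{a+b}(\pm2tr)$.

Now (R2) gives $IR\subset J_c$ for short $c$. Therefore $I=\operatorname{tr}(J_c)=J_c\cap K$. For $m=2$ this makes $J_c$ $\theta$-stable. So in all cases $J_c$ is one group $J$, independent of the short root $c$. The same applies to $H'$ and $[H,H']$, giving groups $J'$ and $J''$. Expanding both sides verifies the identities
$$
\begin{aligned}
2tr&=r\operatorname{tr}t+t\operatorname{tr}r-\operatorname{tr}(t\bar r)&&(m=2),\\
2tr&=r\operatorname{tr}t+t\operatorname{tr}r+\operatorname{tr}(tr)-\operatorname{tr}t\operatorname{tr}r+t\times r&&(m=3).
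\end{aligned}
$$
For $t\in J$ and $r\in J'$, twice each term on the right lies in $J''$, by (3.1) for (R1), (R2) and (R4). So $4tr\in J''$.

Taking $H'=E$ shows that $J$ is an ideal, which proves (a). Then $J''$ is an ideal too, and (b) follows. ∎

Part (b) with $H'=E$ gives $\ell([H,E])=\ell(H)$. Hence
$$E(R,\ell(H))\subset[H,E]\subset H.\tag{3.2}$$
In particular $E(R,J)=[E(R,J),E]$ for admissible $J$, and $E$ is perfect. For invariant $J$, the groups $E(R,J)\subset C(J)$ both have level $J$.

## 4. Commutator Formulae

The arguments of this section are the localization method of [15, 18, 19] and the doubling of a ring along an ideal [12, 20]. We include them so that ${}^3D_4$ and the action of the adjoint group are covered. Indeterminates are fixed by $\theta$.

**Lemma 4.1.** *Let $\mathcal S\subset K$ be multiplicatively closed, and let $f\in G(R[Y])$ satisfy $f(0)=1$. Suppose that over $\mathcal S^{-1}R[Y]$ we have $f=\prod_ix_{c_i}(f_i)$ with all $f_i(0)=0$. Then $f(s)\in\prod_ix_{c_i}(R_{c_i})$ for some $s\in\mathcal S$.*

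*Proof.* For a suitable $s_1\in\mathcal S$, each $f_i(s_1Y)$ is the image of some $\tilde f_i\in YR_{c_i}[Y]$. The polynomial matrices $f(s_1Y)$ and $\prod x_{c_i}(\tilde f_i)$ have the same constant term. Their other coefficients differ by elements killed by some $s_2\in\mathcal S$. So they agree at $Y=s_2$. ∎

**Proposition 4.2.** *Let $J$ be an invariant ideal. Then $G_{\rm ad}(R)$ normalizes $E$ and $E(R,J)$, and $[C(J),E]\subset E(R,J)$.*

*Proof.* Let $\mathfrak m$ and $A$ be as in Section 2.3, and put $B=A[X,Y]$. Let $\Gamma_n$ be the group generated by the root elements with parameters in $Y^nB$.

Every root $c$ is a sum $a+b$ as in (R1), (R2), (R5), (R6) or (R7), with $1\in B_a$ and with $\beta(1,\cdot)$ mapping onto $B_c$. Expanding $[x_a(Y^n),x_b(Y^nr)]$, we can therefore write $x_c(Y^{2n}t)$ as a product of generators of $\Gamma_n$ whose roots are not proportional to $c$.

It follows that every root element $x_d(r)$ over $A$ conjugates $\Gamma_{2n}$ into $\Gamma_n$. Indeed, rewrite a generator in this way if its root is a negative multiple of $d$, and then apply the commutator formula. Also $T(A)$ normalizes $\Gamma_n$. By Lemma 2.1(c), for each $g\in G_{\rm ad}(R)$ there is an $n$ with ${}^g\Gamma_n\subset\Gamma_1$.

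Fix $c$ and $t\in R_c$, and apply Lemma 4.1 over $R[X]$ to $f={}^gx_c(tXY^n)$. We obtain $s\in K\setminus\mathfrak m$ with ${}^gx_c(ts^nX)\in E(R[X])$. So the ideal
$$\{\lambda\in K\mid{}^gx_c(\lambda Kt)\subset E\}$$
of $K$ lies in no maximal ideal. It contains $1$, and thus $G_{\rm ad}(R)$ normalizes $E$.

Now let $D=\{(r,r')\in R\times R\mid r-r'\in J\}$. Checking on generators shows that
$$E(D)=\{(e,e')\in E\times E\mid e\in e'E(R,J)\}.$$
By what we have proved, $G_{\rm ad}(D)$ normalizes $E(D)$. Applying $(g,g)$ to $(x,1)$, with $x\in E(R,J)$, shows that $g$ normalizes $E(R,J)$. Applying $(\operatorname{Ad}g,1)$ to $(e,e)$, with $g\in C(J)$ and $e\in E$, shows that $[g,e]\in E(R,J)$. ∎

## 5. Subgroups of $G(R)$ Normalized by $E$

For an ideal $J$, let $\hat J$ be the smallest invariant ideal containing it.

**Theorem 5.1.** *Let $H\subset G(R)$ be a subgroup normalized by $E$, and let $J=\ell(H)$. Then $H\subset C(\hat J)$ and $[H,E]=E(R,J)$.*

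We deduce this from two propositions, which are proved in Sections 6 and 7. In both, $H$ is a subgroup normalized by $E$.

**Proposition 5.2.** *Let $\mathfrak p$ and $\mathfrak P$ be as in Section 2.3. If $H\not\subset C(\mathfrak P)$, then $\ell(H)\not\subset\mathfrak p$.*

**Proposition 5.3.** *Let $\mathfrak a$ be an invariant ideal with $C(\mathfrak a^2)\subset H\subset C(\mathfrak a)$, and let $J=\ell(H)$. Then $H\subset C(\hat J)$ and $[H,E]\subset E(R,J)\,C(\mathfrak a^2)$.*

*Proof of Theorem 5.1.* By (3.2), it suffices to show that $h\in C(\hat J)$ and $[h,e]\in E(R,J)$ for given $h\in H$ and $e\in E$. Choose a finitely generated $\theta$-stable subring $R_0$, containing $1/2$ and $1/m$, with $h\in G(R_0)$ and $e\in E(R_0)$. The group $H\cap G(R_0)$ is normalized by $E(R_0)$ and has level $J\cap R_0$. So we may assume that $R$ is finitely generated, hence Noetherian and Jacobson.

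Let $\mathfrak a$ be the smallest invariant ideal with $H\subset C(\mathfrak a)$. By Proposition 5.2, every maximal ideal containing $J$ contains $\mathfrak a$. Hence $\mathfrak a^q\subset J$ for some $q\ge2$.

Put $H_j=H\,C(\mathfrak a^j)$ and $J_j=\ell(H_j)$. We use the identity $[hg,e]={}^h[g,e]\,[h,e]$. Together with (3.2) and Proposition 4.2, it gives
$$E(R,J_j)\subset[H_j,E]\subset H\,E(R,\mathfrak a^j).\tag{5.1}$$
It also gives $[H_j,E(R,\mathfrak a)]\subset H_{j+1}$. So by Lemma 3.1(b),
$$J_j\,\mathfrak a\subset J_{j+1}.\tag{5.2}$$

Proposition 5.3, applied to $H_2$, and the minimality of $\mathfrak a$ give $\hat J_2=\mathfrak a$. By (5.2) we get $\mathfrak a^2\subset J_3$. This is immediate for $m=2$, where $J_2=\hat J_2$, and for $m=3$ it is Lemma 8.1(a).

By (5.2) again, $\mathfrak a^j\subset J_{j+1}$ for all $j\ge2$. Repeated use of (5.1) now yields
$$E(R,J_2)\subset H\,E(R,\mathfrak a^2)\subset H\,E(R,\mathfrak a^3)\subset\cdots\subset H\,E(R,\mathfrak a^q)=H.$$
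Thus $J=J_2$ and $\hat J=\mathfrak a$, so $H\subset C(\hat J)$. If $J$ is invariant, Proposition 4.2 gives $[H,E]\subset E(R,J)$, and we are done.

If $J$ is not invariant, we use $\mathfrak a^2\subset J_2=J$ and the second assertion of Proposition 5.3. With Proposition 4.2 they give $[[H,E],E]\subset E(R,J)$. Equality holds by (3.2), so $E(R,J)$ is normal in $HE$. Since $E$ is perfect, the three subgroups lemma gives $[H,E]\subset E(R,J)$. ∎

**Corollary 5.4.** *For invariant $J$ we have $G(R,J)=C(J)$.*

*Proof.* The kernel of $\operatorname{Ad}$ is central, so $C(J)\subset G(R,J)$. Conversely, $H=G(R,J)$ satisfies $[H,E]\subset C(J)$. So $\ell(H)=\ell([H,E])\subset J$, and Theorem 5.1 gives $H\subset C(J)$. ∎

*Proof of Theorem 1.1.* Modulo the normal subgroup $[E,E(J)]$ of $E$, the group $E(J)$ is central, and so is its normal closure. Hence $[E,E(J)]=[E,E(R,J)]=E(R,J)$. The other two commutator groups contain this one. They lie in $E(R,J)$ by Proposition 4.2 and Corollary 5.4. ∎

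*Proof of Theorem 1.2.* (a) If $H$ is normalized by $E$, then $J=\ell(H)$ has the required property, by (3.2), Theorem 5.1 and Corollary 5.4. Conversely, if $E(R,J)\subset H\subset G(R,J)$, then $[H,E]\subset E(R,J)\subset H$ by Theorem 1.1. Such an $H$ has level $J$, which gives uniqueness.

For (b) and (c) we use that $\ell(E(R,J))=J$ for every admissible $J$. This was noted in Section 3 for invariant $J$, and is Lemma 8.2 in general.

(b) If $J$ is admissible and not invariant, then $H=E(R,J)$ is normalized by $E$ and its level is not invariant. So it satisfies the inclusions in (a) for no invariant ideal.

(c) Existence is Theorem 5.1, and the converse is clear. The inclusions in (c) give $\ell(H)=\ell([H,E])\subset J\subset\ell(H)$, so $J$ is unique. ∎

## 6. Proof of Proposition 5.2

We use the notation of Section 2.3. Let $\delta$ be the highest root of $\Sigma$, let $a$ be a simple root with $(\delta,a)>0$, and let $b\ne a$ be another simple root. In $BC_n$ we have $a=\varepsilon_1-\varepsilon_2$, and we take $b=\varepsilon_n$.

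Define the *degree* of a root to be its coefficient at $b$. Let $Q$ and $Z$ be generated by the root elements of positive degree and of maximal degree respectively. Both are normalized by $T$, by $U$ and by $x_{-a}(\cdot)$. The group $Z$ is abelian and contains $x_\delta(\cdot)$. In $BC_n$ the maximal degree is $2$, so $[Q,Q]\subset Z$ and $Z$ is central in $Q$.

**Step 1. An element of $H$ normalizing $Z$.** Let $n_0\in E$ represent the longest element of $W$, as in (S2). By Lemma 2.1(a), there is $h\in H$ with $\operatorname{Ad}h\equiv\operatorname{Ad}n_0$. Applying Lemma 2.1(b) to $\operatorname{Ad}(n_0^{-1}h)$, we can write, in $G_{\rm ad}(A)$,
$$\operatorname{Ad}h=u\,n_0\,g_0,\qquad u\in U(A),\quad u\equiv1,\quad g_0\in T(A)U(A).$$

The coordinates of $u\,x_a(Y)\,u^{-1}\in U(A[Y])$ have no constant term. So for a suitable $s\in K\setminus\mathfrak m$, the element $u\,x_a(s)\,u^{-1}$ is the image of some $y\in U(R)$. Put
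$$p=h^{-1}yh\,y^{-1}\in H.$$
Over $A$ we have $h^{-1}yh=g_0^{-1}x_{-a}(\eta s)g_0$ for a unit $\eta$. Hence $p$ normalizes $Q(A[Y])$ and $Z(A[Y])$. Moreover, since $u\equiv1$ and $\operatorname{Ad}h\equiv\operatorname{Ad}n_0$,
$$p\equiv x_{-a}(\eta s)\,x_a(-s).\tag{6.1}$$

**Step 2. An element of $H\cap Z$.** Define $f\in G(R[Y])$ by
$$
f(Y)=\begin{cases}[p,x_\delta(Y)]&\text{if $\Sigma$ is reduced},\\[2pt] \big[[p,x_{\varepsilon_1}(Y)],\,x_{\varepsilon_1}(1)\big]&\text{if }\Sigma=BC_n.\end{cases}
$$
Then $f(0)=1$, and over $A$ the element $f$ lies in $Z(A[Y])$. By Lemma 4.1, there is $s'\in K\setminus\mathfrak m$ with $z=f(s')\in Z(R)$. Clearly $z\in H$.

We compute one coordinate of $z$ modulo $\mathfrak P$ from (6.1). The factor $x_a(-s)$ plays no role, since it commutes with $x_\delta$ and with $x_{\varepsilon_1}$.

- If $\Sigma$ is reduced, (R2) or (R3) shows that the coordinate at $\delta-a$ is $\pm\eta ss'$.
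- In $BC_n$, (R7) followed by (R6) gives the same value at $\varepsilon_1+\varepsilon_2$.

So some coordinate of $z$ lies outside $\mathfrak p$.

**Step 3. Separating the factors.** The map $\prod x_\gamma(t_\gamma)\mapsto\sum t_\gamma e_\gamma$, where $\gamma\in\Phi$ runs over the roots of maximal degree, embeds $Z(R)$ in $\mathfrak g(R)$. It is equivariant for the root elements of degree $0$. Indeed, for $\alpha\in\Phi$ of degree $0$, the element $x_\alpha(r)$ adds $N_{\alpha,\gamma}rt_\gamma$ to the coordinate at $\alpha+\gamma$ on both sides.

The simple roots $d\ne b$ are ordinary, and the numbers $\langle c,d^\vee\rangle$ distinguish the roots $c$ of a given degree. Applying Lemma 2.2 to the image of $H\cap Z(R)$ for each such $d$, we see that every factor $x_c(t_c)$ of $z$ lies in $H$. So all coordinates of $z$ lie in $\ell(H)$, and $\ell(H)\not\subset\mathfrak p$. ∎

## 7. Proof of Proposition 5.3

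The kernel of $G_{\rm ad}(\Phi,R/\mathfrak a^2)\to G_{\rm ad}(\Phi,R/\mathfrak a)$ is the additive group $\mathfrak g\otimes\mathfrak a/\mathfrak a^2$, and conjugation on it is the adjoint action. Let $M$ and $M'\subset M$ be the images of $H$ and of $E(R,J)$ in this kernel. Both are stable under $E$. By Lemma 2.2 over $R/\mathfrak a^2$,
$$M=M_0\oplus\bigoplus_{c\in\Sigma}M_c,\qquad M_c=M\cap\mathfrak g_c.$$

For $c\in\Sigma$, an element of $M_c$ is $\sigma$-fixed, so it is the image of a root element $x_c(t)$. This root element lies in $H$, because $H\supset C(\mathfrak a^2)$. Hence $M_c\subset M'$, and $M=M_0+M'$.

For $v\in M_0$ and $r\in R_c$ we have
$$x_c(r)v-v\in M\cap(\mathfrak g_c+\mathfrak g_{2c})\subset M'.$$
So $E$ acts trivially on $M/M'$. That is, $[H,E]\subset E(R,J)\,C(\mathfrak a^2)$.

Finally, reduce modulo $\hat J$, which contains $\mathfrak a^2$. Then $M'$ vanishes, so the image of $H$ in $G_{\rm ad}(R/\hat J)$ lies in the torus and commutes with all root elements. Every simple root of $\Phi$ is therefore trivial on it. So this image is trivial, and $H\subset C(\hat J)$. ∎

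## 8. Admissible Ideals in Type ${}^3D_4$

In this section $m=3$ and $J$ is admissible, so that $\hat J=J+\bar J$ and $\operatorname{tr}\hat J\subset J$. Let $\mathfrak d$ be the ideal generated by the elements of trace zero. It is also generated by the differences $r-\bar r$.

**Lemma 8.1.** *(a) Every admissible ideal containing $J\hat J$ contains $\hat J^2$.*

*(b) $\mathfrak d\hat J\subset J$. In particular, if $\mathfrak d=R$, then every admissible ideal is invariant.*

*Proof.* Expanding both sides verifies the identity
$$(3r-\operatorname{tr}r)\,\bar t=(3\bar r-\operatorname{tr}r)\,t+(r-\bar r)\operatorname{tr}t+\operatorname{tr}\big((\bar{\bar r}-\bar r)\,t\big).$$
Let $t\in J$.

(a) If $r\in\hat J$, the right side lies in $J\hat J+\operatorname{tr}(J\hat J)$, and $\bar t\operatorname{tr}r\in J\hat J$. So $r\bar t$ lies in every admissible ideal containing $J\hat J$.

(b) For any $r\in R$ the right side lies in $J$. If $\operatorname{tr}r=0$, this gives $r\bar t\in J$. ∎

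**Lemma 8.2.** *The level of $E(R,J)$ is $J$.*

*Proof.* It suffices to find a subgroup of level $J$ normalized by $E$, since it will contain $E(R,J)$. By Lemma 8.1(b), the invariant ideal $\mathfrak d\hat J+\operatorname{tr}(J)R$ lies in $J$. Factoring it out and taking preimages afterwards, we may assume that $\mathfrak d\hat J=0$ and $\operatorname{tr}\hat J=0$.

Then $\hat J\subset\mathfrak d$, so $\hat J^2=0$. The kernel of $G_{\rm ad}(R)\to G_{\rm ad}(R/\hat J)$ is therefore $L=(\mathfrak g\otimes\hat J)^\sigma$.

By (S2), the group $E$ is generated by the $x_{\pm c}(r)$ with $c$ simple. Since $r-\frac13\operatorname{tr}r\in\mathfrak d$, it acts on $L$ through those with $r\in K$. These elements commute with all the diagram automorphisms of $D_4$.

Let $\alpha$ be the chosen root over the short simple root $a$. Let $\tau$ be the diagram automorphism that fixes $\alpha$ and interchanges $\bar\alpha$ and $\bar{\bar\alpha}$. Then
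$$M=\{v\in L\mid v+\tau v\in\mathfrak g\otimes J\}$$
is stable under $E$. For $t\in\hat J$, the element $x_a(t)$ corresponds to $v=te_\alpha+\bar te_{\bar\alpha}+\bar{\bar t}e_{\bar{\bar\alpha}}$. Since $\operatorname{tr}t=0$,
$$v+\tau v=t\,(2e_\alpha-e_{\bar\alpha}-e_{\bar{\bar\alpha}}).$$
So $v\in M$ exactly when $t\in J$, and $\operatorname{Ad}^{-1}(M)$ has level $J$. ∎

## 9. Normalizers of $G(R)$ and $E(R)$ in $G(S)$

*Proof of Theorem 1.3.* If $\operatorname{Ad}g\in G_{\rm ad}(R)$, then $g$ normalizes $G(R)$, and it normalizes $E(R)$ by Proposition 4.2. Conversely, let $g$ normalize either group. Then $g$ and $g^{-1}$ conjugate $E(R)$ into $G(R)$.

Let $M$ be the set of $v\in\mathfrak g(R)$ for which $\operatorname{ad}v$ lies in the $R$-span of $\operatorname{Ad}E(R)$. This is an $E$-stable $R$-submodule. We claim that it contains every $e_\alpha$.

If $c$ is not ultrashort, then $\operatorname{Ad}x_c(t)-\operatorname{Ad}x_c(-t)=2\operatorname{ad}v$. Here $v=te_\alpha$ for long $c$, and $v=te_\alpha+\bar te_{\bar\alpha}$ for short $c$. Taking $t=1$ or $t=\iota$ shows that $e_\alpha\in M$ for all $\alpha$ over $c$.

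A root $\alpha$ over an ultrashort root is a sum $\alpha'+\gamma$, with $\alpha'$ over a short root and $\gamma$ over an ultrashort root $c$. Then $\pm e_\alpha$ is a homogeneous component of $x_c(1)e_{\alpha'}$, so it lies in $M$ by Lemma 2.2. This proves the claim.

It follows that $\operatorname{ad}(g^{\pm1}e_\alpha)=g^{\pm1}(\operatorname{ad}e_\alpha)g^{\mp1}$ preserves $\mathfrak g(R)$.

Next, if $v\in\mathfrak g(S)$ satisfies $[v,e_\gamma]\in\mathfrak g(R)$ for all $\gamma\in\Phi$, then $v\in\mathfrak g(R)$. Indeed, the coordinate of $v$ at $e_\alpha$ is, up to sign, a coordinate of $[v,e_\gamma]$ whenever $\alpha+\gamma\in\Phi$. The coordinates of the component $v_0\in\mathfrak g_0$ are the values $\gamma(v_0)$ for simple $\gamma$, and $\gamma(v_0)$ is the coordinate of $[v,e_\gamma]$ at $e_\gamma$.

Hence $g^{\pm1}e_\alpha\in\mathfrak g(R)$ for all $\alpha$. For $v\in\mathfrak g_0(R)$ we then have
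$$[gv,e_\gamma]=g[v,g^{-1}e_\gamma]\in\sum_\alpha R\,ge_\alpha\subset\mathfrak g(R),$$
so $gv\in\mathfrak g(R)$. The same holds for $g^{-1}$. Thus $\operatorname{Ad}g\in GL(\mathfrak g(R))\cap G_{\rm ad}(S)=G_{\rm ad}(R)$. ∎
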